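\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\rb}[1]{\bm{\mathsf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rc}{R_{\mathrm{comp}}}
\newcommand{\Rs}{R_{\mathrm{sep}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The Computation Capacity of Most Noisy Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver wants a function of $K$ independent sources, which are encoded separately and sent over a memoryless multiple-access channel. On a channel matched to the function, joint coding can be $K$ times faster than sending the sources. We show that such gains are exceptional, even for arbitrary codes of unbounded block length. We introduce a single-letter channel parameter that bounds the gain of joint coding over separation for every target function, and we prove that it is small for random channels. Consequently, for almost all large channels with a slowly growing amount of noise, the computation capacity of every fixed function is asymptotically the separation rate. For a uniformly random channel with large alphabets, the capacity for computing a modulo sum tends to $(1-\gamma)/K$ nats, where $\gamma$ is Euler's constant. This is again the separation rate.
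\end{abstract}

\section{Introduction}
\label{sec:intro}

A shared medium combines the signals sent over it, and a good code can sometimes make this combination do useful work. If $K$ users share a finite-field adder, the receiver obtains the sum of their messages $K$ times faster than it could obtain the messages themselves \cite{nazer07}. This example has led to a large literature on structured codes and over-the-air computation. It leaves open whether the gain is typical. Given a channel with no visible algebraic structure, can a sufficiently long and clever code still make it compute?

\subsection{Summary of Results}

Karamchandani, Niesen, and Diggavi \cite{knd} gave a negative answer for a \emph{single} evaluation of a function with a large domain over a two-user deterministic multiple-access channel (MAC). For most pairs of function and channel, one cannot do essentially better than \emph{separation}, that is, decoding the messages and then evaluating the function. Their proofs take a union bound over all codes. This does not bound the \emph{computation capacity}, for which the function and the channel are fixed while the number of evaluations grows: there are then infinitely many codes, and only finitely many random table entries to play against them.

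We obtain converse bounds on the computation capacity itself, for any number of users and for noisy channels known to all terminals. View the MAC as a point-to-point channel whose input is the $K$-tuple of transmitted symbols. Let $C$ be its mutual information under uniform inputs. Let $\sigma$, the \emph{alignment} of the channel, be the largest change in mutual information that can be caused by permuting the set of input tuples. We prove the following.

\begin{itemize}
\item \emph{All functions.} If $C\to\infty$ and $\sigma/C\to0$, then for every fixed target function the ratio of the computation capacity to the separation rate tends to one. Any code attaining the capacity reveals almost all of the messages (Theorem~\ref{thm:all}).
\item \emph{Sums.} On every MAC, joint coding gains at most $(1-1/K)\sigma$ bits per channel use for a modulo sum. The modulo adder attains this bound (Theorem~\ref{thm:latin}).
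\item \emph{Most channels have small alignment.} We show this for the random channel of \cite{knd} equipped with an additional $N$-ary noise input (Theorem~\ref{thm:sparse}), and for the uniform distribution on all transition matrices (Theorem~\ref{thm:uniform}).
\end{itemize}

As an illustration, let the channel alphabets have size $X\to\infty$, and let $N\to\infty$ as slowly as we like. Suppose that the messages are uniform on $U$ values, no two of which are equivalent for the target function. Then almost every channel has computation capacity
\[
(1+o(1))\frac{\log X}{K\log U}
\]
function values per channel use. The answer is the same whether the receiver wants the sum of the messages, a single bit about them, or all of them.

The results require independent messages and some noise. For a fixed function and a random \emph{noiseless} channel ($N=1$), the computation capacity remains open.

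\subsection{Related Work}

K\"orner and Marton \cite{km79} discovered the advantage of linear codes in distributed computation, and Nazer and Gastpar \cite{nazer07} found the computation capacity of linear functions over linear MACs. For general channels, the standard converses are cut-set and genie-aided bounds. The possibility of tighter bounds that account for mismatch is raised in \cite{nazer11}. Khisti, Hern, and Narayanan \cite{khisti} proved such a bound for a particular erasure MAC, and Suh, Goela, and Gastpar \cite{suh} did so for linear deterministic networks with several receivers. Like these two works, our proof of Theorem~\ref{thm:latin} uses the independence of a modulo sum from any $K-1$ of its terms. Sen, Lim, and Kim \cite{sen} give outer bounds for general MACs, but only for a random ensemble of nested coset codes. Zhu, Lim, and Gastpar \cite{zhu} study the conflict between computing and decoding with the same code. Zamir \cite{zamir} exhibits sum-product problems in which structured codes are ineffective. To our knowledge, no earlier result determines the computation capacity of a typical MAC, even to first order and even for the modulo-two sum.

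Several of our tools are adapted from elsewhere. Lemma~\ref{lem:hybrid} is the known tensorization of the ``more capable'' order \cite[Problem~6.18]{ck}, in an additive form as in \cite{kyh}. The comparison of two channel laws under an arbitrary common codebook is also central to the aligned-images method of Davoodi and Jafar \cite{dj}. Lemma~\ref{lem:cut} uses the device of grouping competing codewords by a cut, familiar from random network coding \cite{adt}. Lemma~\ref{lem:reveal} is a robust form of the converses for separate noiseless links due to Ahlswede and Csisz\'ar \cite{ac} and Han and Kobayashi \cite{hk}. Lemma~\ref{lem:types} is an entropy version of the fact that random graphs are lossless conductors \cite{crvw}, and Lemma~\ref{lem:dirichlet} uses Maurey's sampling argument \cite{pisier}. We prove each of these lemmas in the form needed.

\subsection{Organization}

Section~\ref{sec:setting} defines the model. Section~\ref{sec:main} states the results and discusses examples. Section~\ref{sec:proofs} contains the proofs, apart from two probabilistic estimates that are given in the appendices.

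\section{Problem Setting and Notation}
\label{sec:setting}

Random variables are set in sans-serif font and sequences in bold. We write $[n]=\{1,\dots,n\}$ and $h_2$ for the binary entropy function. Information is measured in bits unless stated otherwise. All alphabets are finite.

There are $K\geq2$ transmitters with common input alphabet $\mc X$ of size $X\geq2$, and a receiver with output alphabet $\mc Y$ of size $Y$. A \emph{MAC} is a stochastic matrix $G(y|x)$ with $x\in\mc X^K$ and $y\in\mc Y$. It is memoryless, is used without feedback, and is known to all terminals. We put $M=X^K$.

Transmitter $j$ observes i.i.d.\ copies of a \emph{message} $\rv u_j\in\mc U_j$, and the $K$ sources are independent. The receiver wants the corresponding copies of
\[
\rv w=a(\rv u_1,\dots,\rv u_K)\in\mc W .
\]
We call the function $a$, together with the message distributions, the \emph{target}. Message values of probability zero can be deleted. Two values of $\rv u_j$ that give the same function value for all values of the other messages can be merged. We assume that this has been done, and that every user matters, so that $|\mc U_j|\geq2$. Writing $\rv u_{-j}$ for the messages other than $\rv u_j$, we then have
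\[
\lambda:=\min_j\ \min_{u\neq u'\in\mc U_j}
\Pp\bigl(a(u,\rv u_{-j})\neq a(u',\rv u_{-j})\bigr)>0 .
\]
Let $U=\max_j|\mc U_j|$, $H_j=H(\rv u_j)$, and $H_{\mc T}=\sum_{j\in\mc T}H_j$. The smallest and largest of the $H_j$ are denoted by $H_{\min}$ and $H_{\max}$.

\begin{definition}
An $(m,n)$ \emph{code} consists of encoders $f_j\colon\mc U_j^m\to\mc X^n$ and a decoder $\phi\colon\mc Y^n\to\mc W^m$. A rate $R$ is \emph{achievable} if there are $(m,n)$ codes with $m\to\infty$, $m/n\to R$, and $\Pp(\phi(\rb y)\neq\rb w)\to0$. The \emph{computation capacity} $\Rc$ is the supremum of the achievable rates, or zero if there are none.
\end{definition}

Here $\rb w=(\rv w[1],\dots,\rv w[m])$ and $\rb y=(\rv y[1],\dots,\rv y[n])$. Similarly, $\rb u_j$ is the message block of user $j$, $\rb u$ collects all $K$ blocks, and $\rb x$ is the sequence of input tuples $\rv x[i]\in\mc X^K$. The capacity is finite since $H(\rv w)>0$. If it is positive, it is achievable by a diagonal argument. Randomized encoders do not help, because their randomness can be fixed.

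Compressing each message and using an ordinary MAC code \cite[Chapter~4]{egk} achieves the \emph{separation rate}
\begin{equation}
\label{eq:sep}
\Rs:=\sup\ \min_{\emptyset\neq\mc T\subseteq[K]}
\frac{I(\rv x_{\mc T};\rv y|\rv x_{\mc T^c},\rv q)}{H_{\mc T}},
\end{equation}
where the supremum is over distributions $p(q)\prod_jp(x_j|q)$. Thus $\Rs\leq\Rc$.

For an arbitrary distribution $\pi$ on $\mc X^K$, not necessarily a product, let $I_G(\pi)$ be the mutual information between input and output. For a map $\tau\colon\mc X^K\to\mc X^K$, let $\tau\pi$ be the image of $\pi$ under $\tau$. Let $C$ be the value of $I_G$ at the uniform distribution.

\begin{definition}
The \emph{alignment} of $G$ is
\[
\sigma:=\max_{\pi,\rho}\,\bigl|I_G(\rho\pi)-I_G(\pi)\bigr|,
\]
where $\pi$ ranges over all distributions on $\mc X^K$ and $\rho$ over all $M!$ permutations of $\mc X^K$.
\end{definition}

\begin{example}
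\label{eg:basic}
The following targets and channels will recur.
\begin{itemize}
\item A target is \emph{Latin} if the messages are uniform on a common set $\mc U$, and $a\colon\mc U^K\to\mc U$ is a bijection in each argument when the others are fixed. The sum modulo $U$, and the product in any finite group, are Latin.
\item The \emph{modulo adder} has $\mc X=\mc Y=\mathbb Z_U$ and $y=x_1+\dots+x_K$. The uniform distributions on the tuples $(x,0,\dots,0)$ and on the tuples $(x,-x,0,\dots,0)$ give mutual informations $\log U$ and $0$. Hence $\sigma=C=\log U$.
\item The \emph{tuple-symmetric channel} outputs its input tuple with probability $1-p$, and an independent uniform tuple otherwise. It has $\sigma=0$.
\item The family $\mc G(X,Y,N)$ consists of all $N$-tuples of functions $g_1,\dots,g_N\colon\mc X^K\to\mc Y$. In each channel use, an index $\nu\in[N]$ is drawn uniformly and independently, and the output is $g_\nu(x)$. The functions are known to all terminals, but the index is not. For $N=1$ and $K=2$ this is the family studied in \cite{knd}.
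\end{itemize}
\end{example}

\section{Main Results}
\label{sec:main}

Section~\ref{sec:main_any} gives converse bounds that hold for every channel. Section~\ref{sec:main_most} evaluates them for typical channels.

\subsection{Arbitrary Channels}
\label{sec:main_any}

\begin{theorem}
\label{thm:all}
Consider any target and any MAC with $\Rc>0$, and set
\[
\varepsilon=\sigma+\log(C+1)+3,\qquad
\eta=\frac{14\,\varepsilon}{\lambda\Rc},\qquad
\Delta=K\bigl(h_2(\eta)+2\eta\log U\bigr),
\]
where we assume that $\eta\leq1/2$. Then every sequence of codes achieving $\Rc$ satisfies $H(\rb u|\rb y)\leq m\Delta$ for all large $m$, and
\begin{equation}
\label{eq:all}
\Bigl(1-\frac{\Delta}{H_{\min}}\Bigr)\Rc\leq\Rs\leq\Rc .
\end{equation}
In particular, for every fixed target, $\Rc/\Rs\to1$ along any sequence of MACs with $C\to\infty$ and $\sigma/C\to0$.
\end{theorem}

The proof is in Section~\ref{sec:proof_all}. The bound does not involve the sizes of the channel alphabets or the range of the function. It says that a high-capacity channel can give a first-order gain for a fixed target only if its alignment is a constant fraction of $C$.

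For Latin targets there is a sharper bound, which is uniform in $U$ and does not need $C$ to be large.

\begin{theorem}
\label{thm:latin}
For every Latin target and every MAC,
\begin{equation}
\label{eq:latin}
0\leq(\Rc-\Rs)\log U\leq\Bigl(1-\frac1K\Bigr)\sigma .
\end{equation}
Moreover, both $\Rc\log U$ and $\Rs\log U$ lie within $\sigma$ of $C/K$.
\end{theorem}

The proof is in Section~\ref{sec:proof_latin}.

\begin{example}
For the sum modulo $U$ over the modulo adder, $\Rc=1$ and $\Rs=1/K$. The upper bound in \eqref{eq:latin} is therefore tight for every $K$ and $U$. At the other extreme, the modulo-sum capacity of the tuple-symmetric channel is exactly $C/K$ bits per use, for all $K$, $X$, $U$, and $p$.
\end{example}

Theorem~\ref{thm:all} also allows the target to grow with the channel. Suppose that $K$ is fixed, $\sigma=O(\log C)$, and $\lambda$ and $H_{\min}/\log U$ are bounded away from zero. Lemma~\ref{lem:basic} below gives $\Rc\geq(C/K-\sigma)/\log U$, so $\Rc/\Rs\to1$ whenever $C\to\infty$ and $\log U=o(C/\log C)$. The next example shows that this range is optimal up to the factor $\log C$.

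\begin{example}
\label{eg:collision}
Let $K=2$ and $\mc X=\mathbb F_Q$, with $Q$ a power of two. The output is $(\rv g_1,\rv g_2,\rv g_1x_1+\rv g_2x_2)$, where $\rv g_1,\rv g_2$ are independent, uniform, nonzero field elements. Each message equals an idle symbol with probability $1/4$ and is otherwise uniform on $\mathbb F_Q$. The target is $(u_1,u_2)$ if at least one user is idle, and a fixed collision symbol otherwise. Then $\lambda\geq1/4$, $C=\log Q$, and
\begin{equation}
\label{eq:collision}
\sigma<3,\qquad \Rs\leq\frac23,\qquad \Rc\geq\frac{1}{1+2/\log Q}.
\end{equation}
This is verified in Section~\ref{sec:proof_collision}.
\end{example}

\subsection{Most Channels}
\label{sec:main_most}

\begin{theorem}
\label{thm:sparse}
Let $N\leq Y$, and set
\[
c=\min\Bigl\{\log M,\ \log\frac YN\Bigr\},\qquad
\beta=4+\frac{2\log M}{N}.
\]
There is a subset of $\mc G(X,Y,N)$, omitting a fraction of at most $1/(M-1)$ and not depending on the target, with the following properties.
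\begin{enumerate}
\item Every channel in the subset has $|C-c|\leq\beta$ and $\sigma\leq2\beta+2\log(c+1)$.
\item Fix any target, and let $X,Y,N$ vary so that
\begin{equation}
\label{eq:regime}
c\to\infty,\qquad \frac{\log X}{Nc}\to0 .
\end{equation}
Then, uniformly over the subset,
\begin{equation}
\label{eq:formula}
\Rc=(1+o(1))\Rs
=(1+o(1))\min\Bigl\{\frac{\log X}{H_{\max}},\ \frac{c}{H_1+\dots+H_K}\Bigr\}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof_sparse}. The order of the quantifiers matters: the channel is drawn once, and the code may then be fitted to it at any block length.

Very little noise is needed. If $X\to\infty$ and $Y/N$ is at least a fixed positive power of $X$, then \eqref{eq:regime} only requires $N\to\infty$. The noise entropy $\log N$ can thus be an arbitrarily slowly growing function of the capacity. Even for a large constant $N$ and $X=Y\to\infty$, part 1 and Theorem~\ref{thm:all} give
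\[
\limsup\frac{\Rc}{\Rs}\leq1+O\Bigl(\frac{\log N}{N}\Bigr),
\]
with a constant depending only on the target.

\begin{example}
Let $X=Y\to\infty$ and $N\to\infty$ with $\log N=o(\log X)$. For the parity of $K$ uniform bits, the cut-set bounds allow about $\log X$ function values per channel use. By \eqref{eq:formula}, the capacity of most channels is smaller by a factor of $K$. For two uniform messages in $\{1,\dots,U\}$ and the one-bit question whether $u_1>u_2$, the capacity of most channels is $(1+o(1))\log X/(2\log U)$.
\end{example}

\begin{remark}
Some restriction on $X$, as in \eqref{eq:regime}, is unavoidable. Let $Y$ be a power of two and choose $\lfloor X/Y\rfloor$ disjoint subsets of $\mc X$ of size $Y$. When all users are confined to one of these subsets, a random member of $\mc G(X,Y,N)$ is a noiseless bitwise adder with probability at least $Y^{-NY^K}$, independently for different subsets. If $X$ is large enough in terms of $Y$ and $N$, most channels therefore give a $K$-fold gain for parity.
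\end{remark}

Finally, we take ``most channels'' in the sense of volume in the set of all transition matrices.

\begin{theorem}
\label{thm:uniform}
Let the rows of $G$ be independent and uniformly distributed on the probability simplex over $\mc Y$. Suppose that $Y\to\infty$ and $(\log M)^4/Y\to0$. With probability tending to one, $\sigma=o(1)$ and, simultaneously for all Latin targets, both $\Rc\ln U$ and $\Rs\ln U$ equal
\[
\frac1K\Bigl(1+\ln M-\sum_{k=1}^M\frac1k\Bigr)+o(1).
\]
\end{theorem}

The proof is in Section~\ref{sec:proof_uniform}. The input alphabet may stay fixed. For two users with binary inputs the limit is approximately $0.151$ nats per channel use, and for fixed $K$ and $X\to\infty$ it is $(1-\gamma)/K$ nats. The capacity of these channels is bounded, so Theorem~\ref{thm:all} does not extend this conclusion to non-Latin targets.

\section{Proofs}
\label{sec:proofs}

Section~\ref{sec:prelim} collects common tools. The four theorems and Example~\ref{eg:collision} are then treated in turn.

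\subsection{Preliminaries}
\label{sec:prelim}

For any channel $P$, the function $I_P$ is concave. More precisely, suppose that a function $\rv l$ of the input takes the value $k$ with probability $p_k$, and let $\pi_k$ be the conditional input distribution. The chain rule gives
\begin{equation}
\label{eq:split}
\sum_kp_kI_P(\pi_k)\leq I_P(\pi)\leq\sum_kp_kI_P(\pi_k)+H(\rv l).
\end{equation}
We will also use the standard fact that, for an integer $b$, a distribution with all masses at most $1/b$ is a mixture of uniform distributions on sets of size $b$.

If the input of a channel consists of independent components $\rv x_j$, then $F(\mc S)=I(\rv x_{\mc S};\rv y|\rv x_{\mc S^c})$ satisfies
\begin{equation}
\label{eq:submod}
F(\mc S)-F(\mc S\setminus\{j\})=I(\rv x_j;\rv y|\rv x_{\mc S^c}),\qquad j\in\mc S .
\end{equation}
By independence, the right-hand side equals $I(\rv x_j;\rv y,\rv x_{\mc S^c})$. It is therefore nonincreasing in $\mc S$.

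For any $(m,n)$ code, the usual MAC converse bounds $I(\rb u_{\mc T};\rb y|\rb u_{\mc T^c})$ by $\sum_iI(\rv x_{\mc T}[i];\rv y[i]|\rv x_{\mc T^c}[i])$. Taking $\rv q$ uniform on $[n]$ in \eqref{eq:sep} yields
\begin{equation}
\label{eq:mac}
\min_{\mc T\neq\emptyset}\frac{I(\rb u_{\mc T};\rb y|\rb u_{\mc T^c})}{H_{\mc T}}\leq n\Rs .
\end{equation}
We write $\delta=H(\rb w|\rb y)$. By Fano's inequality, $\delta=o(m)$ along any sequence of codes achieving a rate. This is the only consequence of reliability that we use.

Let $C_{\mc T}=I(\rv x_{\mc T};\rv y|\rv x_{\mc T^c})$ for independent uniform inputs to $G$.

\begin{lemma}
\label{lem:basic}
Every MAC satisfies the following.
\begin{enumerate}
\item $I_G(\tau\pi)\leq I_G(\pi)+\sigma$ for every $\pi$ and every map $\tau\colon\mc X^K\to\mc X^K$.
\item $I_G(\pi)\leq C+\sigma$ for every $\pi$.
\item $\Rs\geq(C/K-\sigma)/H_{\max}$.
\end{enumerate}
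\end{lemma}

\begin{IEEEproof}
For each $k$, the $k$ largest masses of $\tau\pi$ add up to at least the $k$ largest masses of $\pi$. By the Hardy--Littlewood--P\'olya and Birkhoff theorems \cite[Chapter~2]{mo}, this implies that $\pi$ is a mixture of permutations of $\tau\pi$. Part 1 follows by concavity. Part 2 follows in the same way, since the uniform distribution is the average of all permutations of $\pi$.

Let $\bar C_k$ be the average of $C_{\mc T}$ over the sets of size $k$. By \eqref{eq:submod}, the increments of $\bar C_k$ are nonincreasing. As $\bar C_0=0$ and $\bar C_K=C$, we get $\bar C_k\geq kC/K$. Each $C_{\mc T}$ is an average of values of $I_G$ at uniform distributions on $X^{|\mc T|}$ points, and any two such values differ by at most $\sigma$. Hence $C_{\mc T}\geq|\mc T|C/K-\sigma\geq|\mc T|(C/K-\sigma)$ for $\mc T\neq\emptyset$. Using uniform inputs in \eqref{eq:sep} proves part 3.
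\end{IEEEproof}

\begin{lemma}
\label{lem:hybrid}
Let $P_i$ and $P_i'$, $i\in[n]$, be channels on $\mc X^K$ such that $I_{P'_i}(\pi)\leq I_{P_i}(\pi)+\theta$ for all $i$ and $\pi$. Let $(\rv s,\rb x)$ have any joint distribution. If $\rb y$ and $\rb y'$ are obtained by passing $\rb x$ through $\prod_iP_i$ and $\prod_iP_i'$, then
\[
I(\rb x;\rb y'|\rv s)\leq I(\rb x;\rb y|\rv s)+n\theta .
\]
\end{lemma}

\begin{IEEEproof}
Generate all $2n$ outputs independently given $\rb x$, and replace the entries of $\rb y'$ by those of $\rb y$ one at a time. Let $\rv v_i=(\rv s,\rv y[1],\dots,\rv y[i-1],\rv y'[i+1],\dots,\rv y'[n])$. The $i$th replacement changes the conditional mutual information by
\[
I(\rv x[i];\rv y[i]|\rv v_i)-I(\rv x[i];\rv y'[i]|\rv v_i).
\]
This is at least $-\theta$, by the hypothesis applied to the law of $\rv x[i]$ given each value of $\rv v_i$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:all}}
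\label{sec:proof_all}

The proof has three steps. We first replace $G$ by a channel that outputs a random hash of the input tuple. For that channel we find a random set of times whose inputs nearly determine the function, and whose entropy is not much more than the information received. We then show that these inputs nearly determine all the messages.

Let $\rv r$ be a random variable with finitely many nonnegative integer values. In each use, the \emph{hash channel} $V$ draws a fresh copy of $\rv r$ and a uniformly random function $\rv h\colon\mc X^K\to\{0,1\}^{\rv r}$. On input $x$ it outputs $(\rv r,\rv h,\rv h(x))$.

\begin{lemma}
\label{lem:profile}
For every MAC $G$, the law of $\rv r$ can be chosen so that
\[
|I_G(\pi)-I_V(\pi)|\leq\varepsilon=\sigma+\log(C+1)+3\qquad\text{for all }\pi .
\]
\end{lemma}

Now let $(\rv s,\rb x)$ have any joint distribution. Let $\tilde{\rb y}$ be the output of $n$ uses of $V$ on $\rb x$, with hash lengths $\rb r=(\rv r[1],\dots,\rv r[n])$. For $\mc D\subseteq[n]$, write $\rb x[\mc D]=(\rv x[i])_{i\in\mc D}$, and let $p_{\mc D}(\cdot|s)$ be its conditional distribution given $\rv s=s$. Define the random variable
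\[
\cost(\mc D)=\log\frac{1}{p_{\mc D}(\rb x[\mc D]\,|\,\rv s)}+\sum_{i\notin\mc D}\rv r[i].
\]
Let $\rv D$ be a set of minimum cost, with ties broken in a fixed order. It is a function of $(\rv s,\rb x,\rb r)$. Put
\[
\rv z=(\rv D,\rb x[\rv D]),\qquad
\mu=\E\cost(\rv D),\qquad
\Gamma=\E\sum_{i\notin\rv D}\rv r[i]\geq0 .
\]

\begin{lemma}
\label{lem:cut}
With this notation,
\begin{subequations}
\begin{align}
I(\rb x;\tilde{\rb y}|\rv s)&\geq\mu-n,\label{eq:cuta}\\
I(\rb x;\tilde{\rb y})&\leq H(\rv z|\rb r)+\Gamma,\label{eq:cutb}\\
H(\rv z|\rv s,\rb r)+\Gamma&\leq\mu+n.\label{eq:cutc}
\end{align}
\end{subequations}
\end{lemma}

The set $\rv D$ will depend on all the messages, so no encoder knows it. It carries at most $n$ bits, however, and the next lemma shows that this is harmless when $m$ is much larger than $n$.

\begin{lemma}
\label{lem:reveal}
Fix an $(m,n)$ code. Let $\rb r$ be independent of $\rb u$, let $\rv D\subseteq[n]$ depend arbitrarily on $(\rb u,\rb r)$, and let $\rv z=(\rv D,\rb x[\rv D])$. If
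\[
\frac{4\bigl(H(\rb w|\rv z,\rb r)+2n\bigr)}{\lambda m}\leq\eta\leq\frac12,
\]
then $H(\rb u_j|\rv z,\rb r)\leq m\bigl(h_2(\eta)+\eta\log U\bigr)$ for every $j$.
\end{lemma}

We prove the theorem from these lemmas. Take a sequence of codes achieving $\Rc$, choose $V$ as in Lemma~\ref{lem:profile}, and define $\rv D$ and $\rv z$ with $\rv s=\rb w$. Lemma~\ref{lem:hybrid}, applied in both directions, gives
\begin{equation}
\label{eq:close}
|I(\rb x;\rb y)-I(\rb x;\tilde{\rb y})|\leq n\varepsilon,\qquad
|I(\rb x;\rb y|\rb w)-I(\rb x;\tilde{\rb y}|\rb w)|\leq n\varepsilon .
\end{equation}
Since $\rb w-\rb x-\rb y$ is a Markov chain, $I(\rb w;\rb y)=I(\rb x;\rb y)-I(\rb x;\rb y|\rb w)$, and likewise for $\tilde{\rb y}$. Hence $H(\rb w|\tilde{\rb y})\leq\delta+2n\varepsilon$.

By \eqref{eq:cuta} and \eqref{eq:cutc},
\begin{equation}
\label{eq:given}
I(\rb x;\tilde{\rb y}|\rb w)\geq H(\rv z|\rb w,\rb r)+\Gamma-2n .
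\end{equation}
When this is subtracted from \eqref{eq:cutb}, the term $\Gamma$ cancels and we obtain $I(\rb w;\tilde{\rb y})\leq I(\rb w;\rv z|\rb r)+2n$. As $\rb r$ is independent of $\rb w$, it follows that
\begin{equation}
\label{eq:determines}
H(\rb w|\rv z,\rb r)\leq\delta+2n(\varepsilon+1).
\end{equation}
Using \eqref{eq:close} and \eqref{eq:given} once more,
\begin{align*}
I(\rb u;\rb y)=I(\rb x;\rb y)&=I(\rb w;\rb y)+I(\rb x;\rb y|\rb w)\\
&\geq H(\rb w|\rb r)-\delta+H(\rv z|\rb w,\rb r)-n(\varepsilon+2)\\
&\geq H(\rv z|\rb r)-\delta-n(\varepsilon+2).
\end{align*}
Together with $H(\rb u)\leq H(\rv z|\rb r)+H(\rb u|\rv z,\rb r)$, this yields
\begin{equation}
\label{eq:equiv}
H(\rb u|\rb y)\leq\sum_{j=1}^KH(\rb u_j|\rv z,\rb r)+\delta+n(\varepsilon+2).
\end{equation}

Recall that $\delta/m\to0$, $m/n\to\Rc$, and $\varepsilon\geq3$. By \eqref{eq:determines},
\[
\limsup\frac{4\bigl(H(\rb w|\rv z,\rb r)+2n\bigr)}{\lambda m}
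\leq\frac{8(\varepsilon+2)}{\lambda\Rc}<\frac{14\,\varepsilon}{\lambda\Rc}=\eta .
\]
Thus Lemma~\ref{lem:reveal} applies for large $m$. Since $\lambda\leq1$, we also have $\delta+n(\varepsilon+2)\leq m\eta\leq mK\eta\log U$ for large $m$. So \eqref{eq:equiv} gives $H(\rb u|\rb y)\leq m\Delta$. For every nonempty $\mc T$ we therefore have
\[
I(\rb u_{\mc T};\rb y|\rb u_{\mc T^c})\geq m(H_{\mc T}-\Delta)
\geq mH_{\mc T}\Bigl(1-\frac{\Delta}{H_{\min}}\Bigr),
\]
and \eqref{eq:all} follows from \eqref{eq:mac}.

Finally, let $C\to\infty$ and $\sigma/C\to0$ with the target fixed. Then $\varepsilon=o(C)$, while $\Rc\geq(C/K-\sigma)/H_{\max}$ by Lemma~\ref{lem:basic}. Hence $\eta\to0$ and $\Delta\to0$. \hfill\IEEEQED

We now prove the three lemmas, beginning with Lemma~\ref{lem:cut} because it is used for Lemma~\ref{lem:profile}.

\subsubsection{Proof of Lemma~\ref{lem:cut}}

Let $\rb h=(\rv h_1,\dots,\rv h_n)$ be the hash functions and $\rb b=(\rv h_i(\rv x[i]))_{i\in[n]}$ the hash values. The pair $(\rb r,\rb h)$ is independent of $(\rv s,\rb x)$. Therefore
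\[
I(\rb x;\tilde{\rb y}|\rv s)=H(\rb b|\rv s,\rb r,\rb h)=\E\log\frac1{\rv p},
\]
where
\[
\rv p=\sum_{\bm x'}p_{[n]}(\bm x'|\rv s)\,
\mathbf 1\bigl\{\rv h_i(x'[i])=\rv h_i(\rv x[i])\text{ for all }i\bigr\}.
\]
Fix $(\rv s,\rb x,\rb r)$ and group the sequences $\bm x'$ by the set $\mc D$ of times at which they agree with $\rb x$. For a sequence in the group of $\mc D$, the indicator has mean $\prod_{i\notin\mc D}2^{-\rv r[i]}$. The group has total probability at most $p_{\mc D}(\rb x[\mc D]|\rv s)$. Hence
\[
\E(\rv p\,|\,\rv s,\rb x,\rb r)\leq\sum_{\mc D\subseteq[n]}2^{-\cost(\mc D)}\leq2^{n-\cost(\rv D)},
\]
and Jensen's inequality gives \eqref{eq:cuta}.

Given $(\rv z,\rb r,\rb h)$, the hash values at times in $\rv D$ are known, and the others consist of $\sum_{i\notin\rv D}\rv r[i]$ bits. Thus $I(\rb x;\tilde{\rb y})=H(\rb b|\rb r,\rb h)\leq H(\rv z|\rb r)+\Gamma$, which is \eqref{eq:cutb}.

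Finally, condition on a value $(\mc D,s,\bm r)$ of $(\rv D,\rv s,\rb r)$. The entropy of $\rb x[\mc D]$ is at most its cross-entropy with respect to the distribution $p_{\mc D}(\cdot|s)$. Averaging gives $H(\rb x[\rv D]\,|\,\rv D,\rv s,\rb r)\leq\mu-\Gamma$. Adding $H(\rv D)\leq n$ proves \eqref{eq:cutc}. \hfill\IEEEQED

\subsubsection{Proof of Lemma~\ref{lem:profile}}

Let $\bar G$ be the channel that applies a uniformly random permutation of $\mc X^K$ to its input, passes the result through $G$, and also reveals the permutation. Its mutual information $\bar I(\pi)$ is the average of $I_G(\rho\pi)$ over $\rho$. Thus $\bar I$ is permutation invariant, and
\begin{equation}
\label{eq:bar}
|I_G(\pi)-\bar I(\pi)|\leq\sigma .
\end{equation}
By concavity and invariance, the uniform distribution on a set maximizes $\bar I$ among the distributions on that set. In particular $\bar I\leq C$.

Let $d=\lfloor\log M\rfloor$. For $k\in\{0,\dots,d\}$, let $\psi(k)$ be the value of $\bar I$ at a uniform distribution on $2^k$ points. Embed $\{0,1\}^d$ in $\mc X^K$ and send $d$ independent uniform bits over $\bar G$. The set function in \eqref{eq:submod} for these bits is $F(\mc S)=\psi(|\mc S|)$. Hence the increments $\psi(k)-\psi(k-1)$ lie in $[0,1]$ and are nonincreasing. We may therefore define $\rv r\in\{0,\dots,d\}$ by
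\[
\Pp(\rv r\geq k)=\psi(k)-\psi(k-1),\qquad k\in[d].
\]
Then $\psi(k)=\E\min\{k,\rv r\}$. Use this formula to extend $\psi$ to all real arguments. The extension is nondecreasing, $1$-Lipschitz, and at most $C$. We claim that
\begin{align}
\bar I(\pi)&\leq\psi(t)+1 &&\text{if $\pi$ is supported on at most $2^t$ points},\label{eq:psiup}\\
\bar I(\pi)&\geq\psi(t)-1 &&\text{if }\max_x\pi(x)\leq2^{-t}.\label{eq:psilow}
\end{align}
For \eqref{eq:psiup}, let $k=\min\{\lfloor t\rfloor,d\}$, split the support into two parts of size at most $2^k$, and apply \eqref{eq:split}. Inequality \eqref{eq:psilow} is trivial for $t<0$. For $t\geq0$, the distribution $\pi$ is a mixture of uniform distributions on $2^{\lfloor t\rfloor}$ points, so $\bar I(\pi)\geq\psi(\lfloor t\rfloor)\geq\psi(t)-1$.

Now let $\rv x\sim\pi$ be arbitrary, and set
\[
\Phi=\E\,\psi\Bigl(\log\frac1{\pi(\rv x)}\Bigr),\qquad
\rv l=\Bigl\lfloor\psi\Bigl(\log\frac1{\pi(\rv x)}\Bigr)\Bigr\rfloor .
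\]
Then $H(\rv l)\leq\log(C+1)$ and $\E\,\rv l\leq\Phi\leq\E\,\rv l+1$. Consider a level $\{\rv l=k\}$ of probability $p_k>0$. Let $t^-$ and $t^+$ be the smallest and largest values of $\log(1/\pi(x))$ on it, so that $k\leq\psi(t^-)\leq\psi(t^+)<k+1$. The conditional distribution $\pi_k$ is supported on at most $2^{t^+}$ points, and its masses are at most $2^{-t^-}/p_k$. By \eqref{eq:psiup}, \eqref{eq:psilow}, and the Lipschitz property,
\[
k-1-\log\frac1{p_k}\leq\bar I(\pi_k)\leq k+2 .
\]
Substituting into \eqref{eq:split} gives
\begin{equation}
\label{eq:Phi}
|\bar I(\pi)-\Phi|\leq\log(C+1)+2 .
\end{equation}

Apply Lemma~\ref{lem:cut} with $n=1$ and constant $\rv s$. In this case $\mu=\E\min\{\log(1/\pi(\rv x)),\rv r\}=\Phi$, so $|I_V(\pi)-\Phi|\leq1$. Combining this with \eqref{eq:bar} and \eqref{eq:Phi} proves the lemma. \hfill\IEEEQED

\subsubsection{Proof of Lemma~\ref{lem:reveal}}

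Fix $j$, and let $\rb v=(\rv v[1],\dots,\rv v[m])$ be the messages of all other users. Let $\rv o$ consist of $\rb r$, $\rv D$, and the symbols sent by user $j$ at the times in $\rv D$. Then $\rv o$ is a function of $(\rv z,\rb r)$, and $(\rv z,\rb r)$ is a function of $(\rv o,\rb v)$. Writing $\Lambda=H(\rb w|\rv z,\rb r)$, we have
\begin{equation}
\label{eq:budget}
H(\rb w|\rv o,\rb v)\leq\Lambda,\qquad
I(\rb v;\rb u_j,\rv o)=I(\rb v;\rv D|\rb u_j,\rb r)\leq n .
\end{equation}
For $t\in[m]$, let $\rv o_t=(\rv o,\rv u_j[1],\dots,\rv u_j[t-1])$, and set
\[
A_t=H(\rv w[t]\,|\,\rv o_t,\rv v[t]),\qquad
B_t=I(\rv v[t];\rv u_j[t],\rv o_t).
\]
Since $\rv w[t]$ is a function of $(\rv u_j[t],\rv v[t])$,
\[
A_t\leq H(\rv w[t]\,|\,\rv o_t,\rb v)+I(\rv u_j[t];\rb v|\rv o_t).
\]
The pair $(\rv o_t,\rb v)$ determines $\rv w[1],\dots,\rv w[t-1]$, so the first terms sum to at most $H(\rb w|\rv o,\rb v)$. The second terms sum to $I(\rb u_j;\rb v|\rv o)$. Since the $\rv v[t]$ are independent, $\sum_tB_t\leq I(\rb v;\rb u_j,\rv o)$. Thus \eqref{eq:budget} gives
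\begin{equation}
\label{eq:AB}
\sum_{t=1}^m(A_t+B_t)\leq\Lambda+2n .
\end{equation}

Fix $t$, and let $\hat w(\rv o_t,\rv v[t])$ be the maximum a posteriori estimate of $\rv w[t]$, defined arbitrarily at arguments of probability zero. Its error probability is at most $A_t$, because $1-p\leq\log(1/p)$. Let $\rv v'$ be a copy of $\rv v[t]$ that is independent of everything else, and put
\[
q_t=\Pp\bigl(\hat w(\rv o_t,\rv v')\neq a(\rv u_j[t],\rv v')\bigr).
\]
Let $P$ and $P'$ be the laws of $(\rv o_t,\rv u_j[t],\rv v[t])$ and $(\rv o_t,\rv u_j[t],\rv v')$. The relative entropy of $P$ with respect to $P'$ is $B_t\ln2$ nats, and is at least $\E_P\,g-\ln\E_{P'}\,e^g$ for every function $g$. Taking $g$ to be minus the indicator of an error gives
\[
B_t\geq-A_t-\ln\bigl(1-(1-e^{-1})q_t\bigr)\geq-A_t+q_t/2 .
\]

For $u\in\mc U_j$, let $\rv d(u)=\Pp(\hat w(\rv o_t,\rv v')\neq a(u,\rv v')\,|\,\rv o_t)$, so that $\E\,\rv d(\rv u_j[t])=q_t$. Estimate $\rv u_j[t]$ by a minimizer $\hat{\rv u}$ of $\rv d$, which is a function of $\rv o_t$. If $\hat{\rv u}\neq\rv u_j[t]$, the triangle inequality gives
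\[
\lambda\leq\rv d(\hat{\rv u})+\rv d(\rv u_j[t])\leq2\,\rv d(\rv u_j[t]).
\]
By Markov's inequality, the estimate is wrong with probability $e_t\leq2q_t/\lambda\leq4(A_t+B_t)/\lambda$. By \eqref{eq:AB}, the average of the $e_t$ is at most $\eta\leq1/2$. Fano's inequality and concavity now give
\[
H(\rb u_j|\rv z,\rb r)\leq H(\rb u_j|\rv o)=\sum_{t=1}^mH(\rv u_j[t]\,|\,\rv o_t)
\leq m\bigl(h_2(\eta)+\eta\log U\bigr).
\]
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:latin}}
\label{sec:proof_latin}

Fix a code and let $J(\mc T)=I(\rb u_{\mc T};\rb y|\rb u_{\mc T^c})$. Take $j\in\mc T$ and put $\mc S=\mc T\setminus\{j\}$. Since the target is Latin, $\rb w$ is uniform and independent of $\rb u_{-j}$. Therefore
\begin{align}
J(\mc T)&=I(\rb w;\rb y|\rb u_{\mc T^c})+I(\rb x;\rb y|\rb w,\rb u_{\mc T^c})\nonumber\\
&\geq m\log U-\delta+I(\rb x;\rb y|\rb w,\rb u_{\mc T^c}).
\label{eq:peel}
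\end{align}

Fix a block $\bm u'\in\mc U^m$. Let $\tau_i\colon\mc X^K\to\mc X^K$ overwrite the $j$th component by the $i$th symbol of $f_j(\bm u')$, and let $\rb y'$ be the output of $G$ on the inputs $\tau_i(\rv x[i])$. Part 1 of Lemma~\ref{lem:basic} and Lemma~\ref{lem:hybrid} give
\[
I(\rb x;\rb y|\rb w,\rb u_{\mc T^c})\geq I(\rb x;\rb y'|\rb w,\rb u_{\mc T^c})-n\sigma .
\]
The output $\rb y'$ depends on the messages only through $\rb u_{-j}$, so $\rb w$ is independent of $(\rb u_{-j},\rb y')$. Hence
\[
I(\rb x;\rb y'|\rb w,\rb u_{\mc T^c})
=I(\rb u_{\mc S};\rb y'|\rb u_{\mc T^c})
=I(\rb u_{\mc S};\rb y\,|\,\rb u_{\mc T^c},\rb u_j=\bm u').
\]
The average of the last expression over $\bm u'$ is $J(\mc S)$. Thus
\[
J(\mc T)\geq J(\mc S)+m\log U-\delta-n\sigma .
\]
When $|\mc T|=1$, \eqref{eq:peel} gives the same bound without the term $n\sigma$. By induction,
\[
\frac{J(\mc T)}{|\mc T|}\geq m\log U-\delta-\Bigl(1-\frac1{|\mc T|}\Bigr)n\sigma
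\geq m\log U-\delta-\Bigl(1-\frac1K\Bigr)n\sigma .
\]
Substituting into \eqref{eq:mac} and passing to the limit proves \eqref{eq:latin}. Parts 2 and 3 of Lemma~\ref{lem:basic} give $C/K-\sigma\leq\Rs\log U\leq(C+\sigma)/K$. Together with \eqref{eq:latin}, this proves the remaining assertion. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:sparse}}
\label{sec:proof_sparse}

The required subset consists of the channels with the following property.

\begin{lemma}
\label{lem:types}
For all but a fraction $1/(M-1)$ of $\mc G(X,Y,N)$, the following holds for every set $\mc B\subseteq\mc X^K$ with $1\leq|\mc B|\leq Y/N$. If the input is uniform on $\mc B$, then
\[
H(\rv y)\geq\log(|\mc B|N)-(\beta-1).
\]
\end{lemma}

The lemma is proved in Appendix~\ref{app:types}. Fix such a channel. Taking $|\mc B|=1$ shows that each row of $G$ has entropy between $\log N-\beta+1$ and $\log N$. Consequently,
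\begin{align}
I_G(\pi)&\leq c+\beta-1&&\text{for all }\pi,\label{eq:sup}\\
I_G(\pi)&\geq t-\beta&&\text{if }t\leq c\text{ and }\max_x\pi(x)\leq2^{-t}.\label{eq:slow}
\end{align}
Indeed, \eqref{eq:sup} follows from $H(\rv y)\leq\log Y$ and $I_G\leq\log M$. For \eqref{eq:slow} we may assume that $t\geq0$. Then $\pi$ is a mixture of uniform distributions on $b=\lfloor2^t\rfloor\geq2^{t-1}$ points, and by the lemma each of these has mutual information at least $\log b-\beta+1$.

For $\rv x\sim\pi$, let $\rv l=\min\{\lfloor\log(1/\pi(\rv x))\rfloor,\lfloor c\rfloor\}$. On a level $\{\rv l=k\}$ of probability $p_k>0$ we have
\[
k-\log\frac1{p_k}-\beta\leq I_G(\pi_k)\leq k+\beta .
\]
The lower bound is \eqref{eq:slow}. The upper bound follows from \eqref{eq:sup} if $k=\lfloor c\rfloor$, and otherwise from the fact that the level has at most $2^{k+1}$ points. By \eqref{eq:split},
\[
|I_G(\pi)-\E\,\rv l|\leq\beta+\log(c+1).
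\]
Permuting $\pi$ does not change $\E\,\rv l$, so $\sigma\leq2\beta+2\log(c+1)$. Applying \eqref{eq:sup} and \eqref{eq:slow} to the uniform distribution gives $|C-c|\leq\beta$. This proves part 1.

Under \eqref{eq:regime}, $\beta=o(c)$. Hence $C\to\infty$ and $\sigma/C\to0$, and Theorem~\ref{thm:all} gives $\Rc/\Rs\to1$. To evaluate $\Rs$, let $c_{\mc T}=\min\{|\mc T|\log X,c\}\geq c/K$. The numerator in \eqref{eq:sep} is always at most $c_{\mc T}+\beta$ by \eqref{eq:sup}, and for uniform inputs it is at least $c_{\mc T}-\beta$ by \eqref{eq:slow}. Therefore
\[
\Rs=(1+o(1))\min_{\mc T\neq\emptyset}\frac{c_{\mc T}}{H_{\mc T}}
=(1+o(1))\min\Bigl\{\frac{\log X}{H_{\max}},\frac{c}{H_1+\dots+H_K}\Bigr\}.
\]
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:uniform}}
\label{sec:proof_uniform}

We need a concentration estimate that is uniform over all input distributions. It is proved in Appendix~\ref{app:dirichlet}.

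\begin{lemma}
\label{lem:dirichlet}
Under the assumptions of Theorem~\ref{thm:uniform}, there is a deterministic, permutation-invariant function $I_0(\pi)$, depending on $M$ and $Y$, such that in probability
\[
\sup_\pi|I_G(\pi)-I_0(\pi)|\to0
\quad\text{and}\quad
C\ln2-\Bigl(1+\ln M-\sum_{k=1}^M\frac1k\Bigr)\to0 .
\]
\end{lemma}

Since $I_0$ is invariant, $\sigma\leq2\sup_\pi|I_G(\pi)-I_0(\pi)|$, which tends to zero in probability. By Theorem~\ref{thm:latin}, both $\Rc\log U$ and $\Rs\log U$ are within $\sigma$ of $C/K$ for every Latin target. The theorem follows. \hfill\IEEEQED

\subsection{Proof of \eqref{eq:collision} in Example~\ref{eg:collision}}
\label{sec:proof_collision}

For $\rv x\sim\pi$, let $\mu=\E\min\{\log(1/\pi(\rv x)),\log Q\}$. Here $I_G(\pi)$ is the entropy of the received linear combination given $(\rv g_1,\rv g_2)$. Two different input pairs give the same combination with probability at most $1/(Q-1)$. Given $\rv x$, the conditional probability of the observed combination therefore has mean at most $\pi(\rv x)+1/(Q-1)\leq3\max\{\pi(\rv x),1/Q\}$. Jensen's inequality gives $I_G(\pi)\geq\mu-\log3$. Conversely, one can specify whether $\pi(\rv x)\geq1/Q$, followed by $\rv x$ if so and by the combination if not. As in Lemma~\ref{lem:cut}, this gives $I_G(\pi)\leq\mu+1$. Since $\mu$ is permutation invariant, $\sigma\leq1+\log3<3$.

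The bound $\Rs\leq2/3$ follows from $I_G\leq\log Q$ and $H_j\geq\frac34\log Q$. For the last bound, let each user send its $m$ messages uncoded, with $0$ in place of the idle symbol. Each user then sends its $m$ idle flags in $\lceil m/\log Q\rceil$ further channel uses, while the other sends $0$. The receiver recovers every value of the target without error. \hfill\IEEEQED

\appendices

\section{Proof of Lemma~\ref{lem:types} in Section~\ref{sec:proof_sparse}}
\label{app:types}

Choose the channel uniformly at random. Fix $\mc B$ of size $b$, and let $L=bN\leq Y$. The output distribution is the type of the $L$ values $g_\nu(x)$, with $x\in\mc B$ and $\nu\in[N]$. These values are independent and uniform on $\mc Y$. The number of types is
\[
\binom{Y+L-1}{L}\leq\Bigl(\frac{2eY}{L}\Bigr)^L,
\]
and a type of entropy $H$ contains at most $2^{LH}$ sequences. Since $\beta-1\geq\log(2e)+2(\log M)/N$, the probability that the output entropy is below $\log L-(\beta-1)$ is at most
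\[
\Bigl(\frac{2eY}{L}\Bigr)^L\,\frac{2^{L(\log L-\beta+1)}}{Y^L}
\leq2^{-2L(\log M)/N}=M^{-2b}.
\]
There are at most $M^b$ sets of size $b$. The total failure probability is therefore at most $\sum_{b\geq1}M^{-b}=1/(M-1)$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:dirichlet} in Section~\ref{sec:proof_uniform}}
\label{app:dirichlet}

In this appendix information is measured in nats. Let $\rv e_{xy}$ be independent exponential variables of mean one, and let $\rv s_x=Y^{-1}\sum_y\rv e_{xy}$. The random channel can be realized as $G(y|x)=\rv e_{xy}/(Y\rv s_x)$. For $v\in[0,\infty)^M$, define
\[
\Ent(\pi,v)=\sum_x\pi(x)v_x\ln v_x-\bar v\ln\bar v,\qquad \bar v=\sum_x\pi(x)v_x .
\]
This functional is homogeneous of degree one in $v$, so
\[
I_G(\pi)=\frac1Y\sum_y\Ent\bigl(\pi,(\rv e_{xy}/\rv s_x)_x\bigr).
\]
Put $B=2\ln(MY)$. Our assumptions imply that $B^4/Y\to0$. Define
\[
\rv J(\pi)=\frac1Y\sum_y\Ent\bigl(\pi,(\min\{\rv e_{xy},B\})_x\bigr),\qquad
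I_0(\pi)=\E\,\rv J(\pi).
\]
The function $I_0$ is permutation invariant.

We first compare $I_G$ with $\rv J$. All $\rv e_{xy}$ are at most $B$, except with probability at most $1/(MY)$. The Chernoff bound gives $\Pp(|\rv s_x-1|>\theta)\leq2e^{-Y\theta^2/4}$ for $\theta\leq1$. With $\theta=\sqrt{2B/Y}$, all $\rv s_x$ therefore lie within $\theta$ of one, except with probability at most $2/Y$. Multiplying a number $v\in[0,B]$ by $1+O(\theta)$ changes $v\ln v$ by $O(\theta B\ln B)$. Applying this to both terms of $\Ent$, we find that with probability tending to one
\begin{equation}
\label{eq:norm}
\sup_\pi|I_G(\pi)-\rv J(\pi)|=O(\theta B\ln B)=o(1).
\end{equation}

Next we reduce to finitely many input distributions. Let $\hat\pi$ be the empirical distribution of $k$ independent samples from $\pi$. Fix $v\in[0,B]^M$ and let $\hat v=\sum_x\hat\pi(x)v_x$. If $\bar v>0$, then $\ln t\leq t-1$ gives
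\[
0\leq\Ent(\pi,v)-\E\Ent(\hat\pi,v)
=\E\Bigl(\hat v\ln\frac{\hat v}{\bar v}\Bigr)
\leq\frac{\operatorname{Var}(\hat v)}{\bar v}\leq\frac Bk .
\]
If $\bar v=0$, the difference is zero. The same bounds pass to $\rv J$ and to $I_0$ by averaging. Hence
\[
\sup_\pi|\rv J(\pi)-I_0(\pi)|\leq\frac Bk+\max_{\hat\pi}|\rv J(\hat\pi)-I_0(\hat\pi)|,
\]
where the maximum is over at most $M^k$ empirical distributions. On $[0,B]^M$ we have $0\leq\Ent(\pi,v)\leq\bar v\ln(B/\bar v)\leq B$. Each $\rv J(\hat\pi)$ is thus an average of $Y$ independent variables in $[0,B]$. By Hoeffding's inequality and the union bound, the maximum exceeds $B\sqrt{kB/(2Y)}$ with probability at most $2M^ke^{-kB}\leq2/Y$. Choosing $k=\lceil(Y/B)^{1/3}\rceil$ gives, with probability tending to one,
\[
\sup_\pi|\rv J(\pi)-I_0(\pi)|=O\bigl((B^4/Y)^{1/3}\bigr)=o(1).
\]
Together with \eqref{eq:norm}, this proves the first assertion.

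Finally, let $\pi$ be uniform. With probability tending to one the truncation has no effect, so by \eqref{eq:norm}, $I_G(\pi)$ is within $o(1)$ of the average of the $Y$ independent variables $\Ent(\pi,(\rv e_{xy})_x)$. Each of these lies between $0$ and $e^{-1}+M^{-1}\sum_x\rv e_{xy}\ln\rv e_{xy}$, so its second moment is bounded independently of $M$. A sum $\rv g$ of $M$ independent exponentials of mean one satisfies $\E(\rv g\ln\rv g)=M(\sum_{k=1}^M1/k-\gamma)$. The common mean is therefore
\[
(1-\gamma)-\Bigl(\sum_{k=1}^M\frac1k-\gamma-\ln M\Bigr)=1+\ln M-\sum_{k=1}^M\frac1k .
\]
Chebyshev's inequality proves the second assertion. \hfill\IEEEQED

\end{document}
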